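\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tA}{\widetilde A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Free deconvolution is severely ill-posed for every noise}
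\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free deconvolution is the problem of recovering the spectrum of an $n\times n$ matrix $B$ from that of $B+UAU^*$ or $BUAU^*$, where $U$ is a Haar unitary matrix. Estimators based on subordination end with a classical deconvolution by a Cauchy distribution, and converge slowly. We prove that this loss is intrinsic, whatever the non-degenerate noise spectrum $A$. On a short interval, the joint law of all the observed eigenvalues retains no more than the first $\log n$ moments of the signal distribution. For every bounded non-degenerate noise, the minimax risk is then of order $1/\log n$ in Wasserstein distance, in both models. In the additive model, the minimax integrated squared error over a Sobolev ball of order $s$ is of order $(\log n)^{-2s}$. Hence the classical distinction between ordinary smooth and supersmooth noises has no free counterpart. The proof uses no likelihood formula, local law or Gaussian component. It iterates an exact integration by parts on the unitary group, at a bounded cost per step.
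\end{abstract}

AMS 2020: 62G05; 62C20; 46L54; 60B20; 60H07

\section{Introduction}

\subsection{Motivations}
In classical deconvolution, the difficulty is governed by the smoothness of the noise. Fan \cite{Fan} showed that a density of finite smoothness can be estimated at a polynomial rate when the characteristic function of the noise decays polynomially, and only at a logarithmic rate when it decays exponentially. For large matrices in generic position, convolution is replaced by free convolution, and one would like to know the corresponding classification.

Ma\"ida, Nguyen, Pham Ngoc, Rivoirard and Tran \cite{MNPRT} studied a semicircular noise of variance $t$, which amounts to recovering the initial condition of the free Fokker-Planck equation. They estimate a subordination function and then deconvolve by a Cauchy distribution of parameter $\gamma>2\sqrt t$. This scheme is due to Arizmendi, Tarrago and Vargas \cite{ATV}. Tarrago \cite{Tarrago} analysed it for general unitarily invariant noises, additive or multiplicative. Since free convolutions are analytic, he expected the problem to behave like Fan's supersmooth case. These works prove upper bounds. The optimality discussed in \cite{MNPRT} refers to the auxiliary Cauchy problem, and does not exclude a better use of the data.

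A lower bound has to control every function of the $n$ observed eigenvalues, including their microscopic spacings. For a noise with prescribed spectrum, their law is the solution of the randomized Horn problem. It is carried by a polytope that moves with the signal, so the usual information divergences can be infinite, and it is not the marginal of a Dyson Brownian motion. The purpose of this paper is to prove the lower bound for all noises at once.

\subsection{Observations}
Let $A=A_n$ be a known Hermitian $n\times n$ matrix, $U$ a Haar unitary matrix and $\tA=UAU^*$. Let $B=\mathrm{diag}(b)$, with $b\in\R^n$. We observe the eigenvalues of
\[
X=B+\tA\quad\text{(additive model)}\qquad\text{or}\qquad X=B\tA\quad\text{(multiplicative model)}.
\]
In the multiplicative model we assume $A\ge0$ and $b_i\ge b_-$ for a fixed $b_->0$. The matrix $A$ may be singular, so random compressions of $B$ are included. We write $\PP_b$ for the law of the observation, as in the setting of \cite{Tarrago}. We write $\PP_p$ when the $b_i$ are i.i.d.\ with density $p$, as in \cite{MNPRT}.

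Put $\eta(x)=(x+\ii)^{-1}$. Our standing assumption is that, for some $\sigma>0$ and all large $n$,
\begin{equation}\label{N}
\int|\eta|^2\dd\mu_A-\Big|\int\eta\dd\mu_A\Big|^2\ge\sigma^2,
\end{equation}
where $\mu_A$ is the empirical spectral measure of $A$. This holds as soon as $\mu_{A_n}$ converges weakly to a probability measure that is not a Dirac mass. Atoms, gaps, outliers and heavy tails are allowed.

\subsection{Contributions}
Our main result bounds the information contained in the whole spectrum.

\begin{thm}\label{thm:TV}
Assume \eqref{N}, in either model. Let $p_*$ be a probability density that is continuous and positive at a point $x_0$. For every sufficiently short interval $I$ centered at $x_0$, the following holds for $n$ large enough. If a density $p$ satisfies
\[
p=p_*\text{ outside }I,\qquad |p-p_*|\le\tfrac12p_*,\qquad \int_Ix^j(p-p_*)(x)\dd x=0\quad\text{for }0\le j\le\log n,
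\]
then $\|\PP_p-\PP_{p_*}\|_{TV}\le n^{-1/5}$.
\end{thm}

The interval does not depend on $n$, and $\|p-p_*\|_{L^1}$ may stay bounded away from zero. This determines the minimax rate in the Wasserstein distance $W_1$.

\begin{thm}\label{thm:W1}
Assume \eqref{N}, in either model, and let $b_-<b_+$. For large $n$,
\[
\inf_{\widehat\mu}\ \sup_{b\in[b_-,b_+]^n}\E_b\big[W_1(\widehat\mu,\mu_B)\big]\ge\frac c{\log n}.
\]
If $\sup_n\|A_n\|<\infty$, the left-hand side is also at most $C/\log n$.
\end{thm}

Theorem \ref{thm:MISE} gives the corresponding result for the mean integrated squared error. Thus Bernoulli, uniform and semicircular noises all lead to the same rates. A Laplace noise, which allows polynomial rates in Fan's setting, does not allow them here. The lower bounds also apply to any unitarily invariant noise whose spectrum satisfies \eqref{N} with probability tending to one: it suffices to reveal this spectrum and condition on it. This covers the Dyson Brownian motion of \cite{MNPRT}. We do not identify sharp constants, and we treat only the unitary group.

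The closest lower bounds that we know use Gaussian or other special structure. Th\'epaut and Verzelen \cite{TV} obtained logarithmic lower bounds for the singular values of a matrix in i.i.d.\ Gaussian noise. Chen and Li \cite{CL} showed that a matrix which cannot be distinguished from the GOE by polynomials of logarithmic degree has, after adding Gaussian noise, nearly the GOE spectrum in total variation. Fanizza, O'Donnell and Wadhwa \cite{FOW} used moment matching for quantum spectrum estimation. For $B+UAU^*$, Che and Landon \cite{CheLandon} proved universality of local statistics in the bulk, which does not control the joint law. Our upper bounds follow \cite{ATV,MNPRT,Tarrago} and the moment method of Kong and Valiant \cite{KV}. The new part is the lower bound.

The proof starts from the observation that a small change of $B$ has the same effect on the spectrum as a suitable rotation of $U$. Derivatives in $B$ can then be integrated by parts, as in Malliavin calculus. To obtain the right power of $\log n$, this must be done $\log n$ times with a bounded loss at each step, which is the role of Proposition \ref{prop:div}. Two results of free probability guided the argument: the compatibility of subordination with divided differences, due to Voiculescu \cite{Voi}, and Dabrowski's bounds on partial traces of derivations \cite{Dab}. Lower bounds by moment matching go back at least to \cite{LNS}.

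\subsection{Overview of the paper}
Section \ref{sec:IBP} constructs the integration by parts. In Section \ref{sec:dep} we deduce that the influence of a signal eigenvalue on any test is nearly a polynomial of low degree. Section \ref{sec:risk} contains the statistical consequences. A moment estimate is proved in the Appendix.

\paragraph*{Notations:} We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for operator norms, and $\tr=\frac1n\Tr$. The Cauchy and Fourier transforms are $G_\mu(z)=\int(z-x)^{-1}\dd\mu(x)$ and $p^\star(\xi)=\int p(x)e^{\ii x\xi}\dd x$. The positive constants $c,C$ may change from line to line and never depend on $n$. We use the concentration inequality of \cite{MM}: if $\Phi$ is $L$-Lipschitz on $U(n)$ for $|\cdot|$, then
\begin{equation}\label{conc}
\PP\big(|\Phi-\E\Phi|>t\big)\le4e^{-cnt^2/L^2},
\end{equation}
with an absolute constant $c$.

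\section{Integration by parts for the spectrum}\label{sec:IBP}

\subsection{A spectral gap}
Let $R_A=(\tA+\ii)^{-1}$ and $R_A'=(\tA-\ii)^{-1}$, and define $R_B,R_B'$ in the same way. For Hermitian $B$, consider the operator $\cL=\cL(B,U)$ on $M_n(\CC)$ given by
\[
\cL Y=[R_A',[R_A,Y]]+[R_B',[R_B,Y]]+\tr(Y)I_n .
\]
It is self-adjoint, with quadratic form $|[R_A,Y]|^2+|[R_B,Y]|^2+n|\tr Y|^2$. It fixes $I_n$ and preserves traceless matrices.

The function $\eta$ maps $\R$ into a circle of length $\pi$. Given $\kappa>0$ and an integer $q$, let $\mathcal B_n$ be the set of signals $b$ such that every arc of length $\pi/q$ contains at most $\kappa n$ of the points $\eta(b_i)$.

\begin{proposition}\label{prop:gap}
There is $\kappa=\kappa(\sigma)>0$ with the following property. For every $q$ there are $c_0,c>0$ such that, for large $n$ and all $b\in\mathcal B_n$,
\[
\PP\big(\cL(B,U)\ge2c_0\big)\ge1-e^{-cn}.
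\]
\end{proposition}

This is a quantum expander estimate in the sense of Hastings \cite{Has}. Its proof is postponed to Section \ref{sec:gap}. From now on $\kappa=\kappa(\sigma)$. In Sections \ref{sec:IBP} and \ref{sec:dep}, constants and thresholds on $n$ depend only on $\sigma$, $q$ and $b_-$.

\subsection{Compensating a change of the signal by a rotation}
For a function $S(B,U)$, let $\partial_\psi S$ be its derivative in $B$ in the Hermitian direction $\psi$. For anti-Hermitian $K$, let $D_KS=\frac{\mathrm d}{\mathrm ds}S(B,e^{sK}U)|_{s=0}$. Both are extended to all complex matrices $\psi,K$ by complex linearity. Fix an orthonormal basis $(e_\alpha)$ of the anti-Hermitian matrices and write $D_\alpha=D_{e_\alpha}$. The divergence of a complex vector field $Y=\sum Y^\alpha e_\alpha$ is $\dv Y=\sum D_\alpha Y^\alpha$. Each $D_\alpha$ is skew-adjoint for the Haar measure.

\begin{definition}
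Suppose that $\cL(B,U)$ is invertible. For $\psi\in M_n(\CC)$, put $\psi'=\psi$ in the additive model and $\psi'=B^{-1}\psi$ in the multiplicative model. Let
\[
Y=\cL^{-1}\psi',\qquad Y_A=R_A'[R_A,Y]R_A',\qquad Y_B=R_B'[R_B,Y]R_B'.
\]
We define $\cK\psi=Y_A-Y_B$ in the additive model and $\cK\psi=Y_A\tA-BY_B$ in the multiplicative model.
\end{definition}

Since $R_A'\tA=I_n+\ii R_A'$ and $BR_B'=I_n+\ii R_B'$, the matrices $\tA$ and $B$ enter $\cK$ only through the four resolvents and $B^{-1}$.

Let $t(B)=\Tr B$ in the additive model and $t(B)=\det B$ in the multiplicative one. We call $H(B,U)$ \emph{spectral} if it is a smooth function of $t(B),\Tr X,\dots,\Tr X^n$ and is unchanged by $B\mapsto B+sI_n$, respectively by $B\mapsto e^sB$.

\begin{lem}\label{lem:IBP}
Let $H$ be spectral, and let $S$ be smooth and supported where $\cL$ is invertible. Then
\begin{equation}\label{IBP}
\partial_\psi\E[HS]=\E[H\,\cT_\psi S],\qquad\text{where}\quad \cT_\psi S=\partial_\psi S-\dv(S\,\cK\psi).
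\end{equation}
\end{lem}

\begin{proof}
It suffices to show that $\partial_\psi H=D_{\cK\psi}H$. Adding a multiple of $I_n$ to $\psi'$ changes neither side. We may therefore assume $\Tr\psi'=0$, so that $\partial_\psi t=0$ and $\Tr Y=0$. The identity $[R_A',W]=[R_A'WR_A',\tA]$, and its analogue for $B$, give
\[
\psi'=\cL Y=[Y_A,\tA]+[Y_B,B].
\]
Hence, in the two models respectively,
\[
\psi=[\cK\psi,\tA]+[Y_B,X],\qquad\qquad \psi\tA=B[\cK\psi,\tA]+[BY_B,X].
\]
In both cases $\partial_\psi X-D_{\cK\psi}X$ is a commutator with $X$, and such a variation does not change $\Tr X^j$.
\end{proof}

We localize with the cutoff
\[
\chi(B,U)=\chi_0\big(\Tr\,[(c_0\cL^{-1})^n]\big),
\]
set to zero where $\cL$ is singular. Here $\chi_0$ is a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, such that $|\chi_0^{(j)}|\le(Cj)^{2j}$. The function $\chi$ is smooth and invariant under $(B,U)\mapsto(WBW^*,WU)$ for unitary $W$. It is supported in $\{\cL\ge c_0\}$ and, for large $n$, it equals $1$ near $\{\cL\ge2c_0\}$.

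On the support of $\chi$, derivatives of order $j$ of $\cL^{-1}$ in unit directions have norm at most $C^jj!$. By the Leibniz rule, those of $\Tr[(c_0\cL^{-1})^n]$ are at most $n^2(Cnj)^j$. By the chain rule,
\begin{equation}\label{crude}
\text{derivatives of $\chi$ of order $j\le n$ in unit directions are bounded by }n^{Cj}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:gap}}\label{sec:gap}
Cut the circle into $q$ equal half-open arcs. As the cut rotates, it induces at most $n+1$ partitions of $\{1,\dots,n\}$, all with blocks of size at most $\kappa n$. Call a matrix \emph{blocked} if it is block diagonal for one of these partitions.

\medskip\noindent\textbf{Step 1:} With probability at least $1-e^{-cn}$, every blocked orthogonal projection $Y$ of rank $j\le n/2$ satisfies
\begin{equation}\label{edge}
|[R_A,Y]|\ge\sigma\sqrt j/4 .
\end{equation}
By \eqref{N} and unitary invariance, $\E|(R_A)_{12}|^2\ge n\sigma^2/(n^2-1)$. For a fixed $Y$ this gives
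\[
\E|[R_A,Y]|^2=2j(n-j)\,\E|(R_A)_{12}|^2\ge\sigma^2j.
\]
The map $U\mapsto|[R_A,Y]|$ is $4$-Lipschitz. By \eqref{conc}, for large $n$ it exceeds $\sigma\sqrt j/2$ except with probability $4e^{-c\sigma^2nj}$, where $c$ is absolute.

There are at most $(n+1)q^j$ choices for the partition and for the ranks of the blocks of $Y$. For each choice, $Y=WW^*$, where $W$ is an isometry lying in a real vector space of dimension at most $2\kappa nj$. These isometries have a $\sigma/16$-net in operator norm with at most $(48/\sigma)^{2\kappa nj}$ elements. Moving $W$ to the net changes $|[R_A,Y]|$ by at most $\sigma\sqrt j/4$. If $\kappa(\sigma)$ is small enough, a union bound proves \eqref{edge}.

\medskip\noindent\textbf{Step 2:} On this event, $|[R_A,Y]|\ge c_1|Y|$ for every blocked Hermitian traceless $Y$, with $c_1=\sigma^2/32$.

Diagonalize $Y$ within its blocks, with eigenvalues $y_a$. In this basis, consider the graph with weights $c_{ab}=|(R_A)_{ab}|^2+|(R_A)_{ba}|^2$. Its degrees are at most $2$. By \eqref{edge}, every set of $j\le n/2$ vertices has boundary weight at least $\sigma^2j/16$. The discrete Cheeger inequality gives
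\[
|[R_A,Y]|^2=\sum_{a<b}c_{ab}(y_a-y_b)^2\ge\tfrac14(\sigma^2/16)^2|Y|^2.
\]

\noindent\textbf{Step 3:} Since $\cL$ commutes with $Y\mapsto Y^*$, it remains to bound $\delta=\langle Y,\cL Y\rangle^{1/2}$ from below for Hermitian traceless $Y$ with $|Y|=1$. A uniformly rotated cut separates $i$ from $j$ with probability at most $q|\eta(b_i)-\eta(b_j)|$. So for some partition, the block diagonal part $Y^\flat$ of $Y$ satisfies
\[
|Y-Y^\flat|^2\le q\sum_{i,j}|Y_{ij}|^2|\eta(b_i)-\eta(b_j)|\le q|[R_B,Y]|\le q\delta .
\]
Step 2 yields $c_1(1-\sqrt{q\delta})\le|[R_A,Y^\flat]|\le\delta+2\sqrt{q\delta}$. This bounds $\delta$ from below in terms of $\sigma$ and $q$.\qed

\section{Study of the dependence on the signal}\label{sec:dep}
A \emph{test} is a smooth real function $h$ of $\Tr X,\dots,\Tr X^n$ with $|h|\le1$. Tests suffice to compute total variation distances between laws of spectra, and none of our bounds involves the derivatives of $h$. Put
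\[
F(b)=\E\big[h\,\chi(B,U)\big].
\]
This function is smooth and symmetric, and $|F|\le1$. By Proposition \ref{prop:gap},
\begin{equation}\label{Fh}
|F(b)-\E_bh|\le e^{-cn}\qquad\text{for }b\in\mathcal B_n .
\end{equation}

\begin{thm}\label{thm:poly}
Let $n$ be large and $b\in\mathcal B_n$. Let $J$ be a set of $m$ indices such that the $b_j$, $j\in J$, lie in an interval $I$, and let $1\le k\le\sqrt m-1$. For every test there is a polynomial $P$ of degree less than $k$ such that
\[
\Big|\frac{\partial F}{\partial b_i}(b)-P(b_i)\Big|\le Cn\Big(C|I|\sqrt{n/m}\Big)^k\qquad\text{for all }i\in J.
\]
In the multiplicative model, a multiple of $1/x$ has to be added to $P(x)$.
\end{thm}

Where the signal has a positive density, $m$ is of order $n|I|$. The ratio in the theorem is then of order $\sqrt{|I|}$, which is small for short intervals. Before the proof, here is a direct consequence for the Horn problem with deterministic spectra.

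\begin{corollary}
In the additive model, for large $n$ and $1\le k\le c\sqrt n$, there are $b,b'\in[0,1]^n$ whose empirical measures are at $W_1$-distance at least $c/k$, and such that $\|\PP_b-\PP_{b'}\|_{TV}\le Cn^22^{-k}$.
\end{corollary}

\begin{proof}
Let $m$ be the largest multiple of $k+1$ below $\kappa n/2$, and place $n-m$ points regularly on $[0,1]$. For a suitable $q$, the signal is in $\mathcal B_n$ wherever the other $m$ points are. Fix $I\subset[0,1]$ such that $C|I|\sqrt{n/m}\le\frac12$. Let $T_{k+1}$ be the Chebyshev polynomial of $I$, and place the $m$ points at the roots of $T_{k+1}=y$, with equal multiplicities. As $y$ goes from $-1$ to $1$, the roots move monotonically and sweep intervals that tile $I$. The endpoints of this path are thus at distance $m|I|/(n(k+1))$. The first $k$ power sums are constant along the path, so $\sum_iP(b_i)\dd b_i=0$ when $\deg P<k$. Integrate Theorem \ref{thm:poly} and use \eqref{Fh}.
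\end{proof}

\subsection{A divergence inequality}
Let $m\le n$. We work on the group $U(n)\times U(m)$, with Haar measure and generic point $(U,V)$. The second factor will carry the derivatives in $B$. In this subsection, $(e_\alpha)$ is an orthonormal basis of the product Lie algebra, made of bases of the two factors, and $\g$ is its complex span. The operators $D_\alpha$ and $\dv$ are defined as before, and $\nabla=(D_\alpha)_\alpha$. We have $[D_\gamma,D_\alpha]=\sum_\beta c_{\gamma\alpha\beta}D_\beta$, with totally antisymmetric constants, and
\begin{equation}\label{Killing}
\sum_\gamma|[e_\gamma,u]|^2\le2n|u|^2,\qquad u\in\g .
\end{equation}

\paragraph{Analytic norms.} Fix an open subset $\mathcal O$ of the group. Let $M$ be a smooth function on $\mathcal O$ whose values are operators between finite-dimensional Hilbert spaces. The array $(D_{\alpha_1}\cdots D_{\alpha_j}M)$ becomes a block matrix once each $\alpha_l$ is declared to be a row index or a column index. Let $\|M\|_{(j)}$ be the supremum of its operator norm over $\mathcal O$ and over these $2^j$ choices. Norms of this type appear in Haagerup and Pisier \cite{HP}. For $0<\rho\le1$, set
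\[
\|M\|_\rho=\sum_{j\ge0}\frac{\rho^j}{j!\,n^{j/2}}\|M\|_{(j)} .
\]
This norm is unchanged by adjoints, by transposes and by tensoring with an identity. Each term in the Leibniz expansion of $MM'$ is a product of two block matrices of this kind, tensored with identities. Together with $j\rho'^{\,j-1}(\rho-\rho')\le\rho^j$, this gives, for $\rho'<\rho$,
\begin{equation}\label{algebra}
\|MM'\|_\rho\le\|M\|_\rho\|M'\|_\rho,\qquad \|\nabla M\|_{\rho'}\le\frac{\sqrt n}{\rho-\rho'}\|M\|_\rho ,
\end{equation}
where $\nabla M$ is the column $(D_\alpha M)_\alpha$. The Leibniz rule for $MM^{-1}=\mathrm{Id}$, and induction on partial sums, show that
\begin{equation}\label{inverse}
\|M^{-1}\|_{(0)}\le a\quad\text{and}\quad\|M\|_\rho-\|M\|_{(0)}\le\frac1{2a}\qquad\text{imply}\qquad\|M^{-1}\|_\rho\le2a .
\end{equation}
Finally, $\sum e_\alpha^*e_\alpha=\sum e_\alpha e_\alpha^*$ equals $nI_n$ on the first factor and $mI_m$ on the second. Hence $\|U\|_\rho\le e$ and $\|V\|_\rho\le e$.

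\paragraph{Fields.} A \emph{field} with target $\mathsf F$ is a family $Z=(Z^\alpha)$ of smooth maps from $\mathcal O$ to $\mathrm{Hom}(\CC^m,\mathsf F)$, where $\mathsf F$ is a finite-dimensional Hilbert space. We view it as an operator in two ways:
\[
Z^{\rm col}:\CC^m\to\g\otimes\mathsf F,\quad w\mapsto(Z^\alpha w)_\alpha,\qquad\qquad
\widehat Z:\g\to\mathrm{Hom}(\CC^m,\mathsf F),\quad u\mapsto\sum_\alpha u^\alpha Z^\alpha .
\]
The last space carries the Hilbert--Schmidt norm. The norms of these two operators are analogues of the matrix variance parameters $\sigma$ and $v$ of \cite{BBvH}. We set
\[
[Z]_\rho=\max\big(m^{-1/2}\|Z^{\rm col}\|_\rho,\ \|\widehat Z\|_\rho\big).
\]
Let $(\widetilde D_\gamma Z)^\beta=D_\gamma Z^\beta+\sum_\alpha c_{\gamma\alpha\beta}Z^\alpha$. Then $\nabla Z=(D_\gamma Z)_\gamma$ and $\tn Z=(\widetilde D_\gamma Z)_\gamma$ are fields with target $\g\otimes\mathsf F$. In either view, their difference is obtained from $Z$ by tensoring with an identity and composing with a constant operator, whose norm is at most $\sqrt{2n}$ by \eqref{Killing}. So \eqref{algebra} gives, for any operator-valued $M$ acting on $\mathsf F$,
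\begin{equation}\label{fields}
[MZ]_\rho\le\|M\|_\rho[Z]_\rho,\qquad \max\big([\nabla Z]_{\rho'},[\tn Z]_{\rho'}\big)\le\frac{3\sqrt n}{\rho-\rho'}[Z]_\rho .
\end{equation}
For a $\CC^m$-valued function $w$, write $\dv(Zw)=\sum_\alpha D_\alpha(Z^\alpha w)$. The commutation relations give
\begin{equation}\label{comm}
D_\gamma\dv(Zw)=\dv\big((\widetilde D_\gamma Z)w\big)+\dv(Z\,D_\gamma w).
\end{equation}

\begin{proposition}\label{prop:div}
There is an absolute constant $C$ such that, for every field $Z$, every $\rho\le1$ and every $w\in C_c^\infty(\mathcal O;\CC^m)$,
\[
\|\dv(Zw)\|_{L^2}\le\frac C\rho\,[Z]_\rho\Big(\sqrt{nm}\,\|w\|_{L^2}+\|\nabla w\|_{L^2}\Big).
\]
\end{proposition}

The standard bound on a divergence has $\sqrt m\,\|\nabla w\|_{L^2}$ as its last term. Removing this factor $\sqrt m$ is what makes the iteration possible.

\begin{proof}
Fix $w\ne0$ and put $\Theta=\sqrt{nm}\|w\|_{L^2}+\|\nabla w\|_{L^2}$. Let $K$ be the supremum of $\rho\|\dv(Zw)\|_{L^2}/\Theta$ over all $\rho\le1$, all targets and all fields with $[Z]_\rho\le1$. By the Cauchy--Schwarz inequality in $\alpha$, it is finite, with a bound depending on $n$. We will show that $K^2\le C(1+K)$.

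Let $[Z]_\rho\le1$. Two integrations by parts and \eqref{comm} give
\[
\|\dv(Zw)\|_{L^2}^2=\sum_{\beta,\gamma}\int\Big\langle(\widetilde D_\gamma Z)^\beta w+Z^\beta D_\gamma w,\ (D_\beta Z^\gamma)w+Z^\gamma D_\beta w\Big\rangle .
\]
We expand the right-hand side into four terms.

\medskip\noindent\textbf{Step 1:} By Cauchy--Schwarz and \eqref{fields}, the term without derivatives of $w$ is at most
\[
\|(\tn Z)^{\rm col}\|_{(0)}\,\|(\nabla Z)^{\rm col}\|_{(0)}\,\|w\|_{L^2}^2\le C\rho^{-2}nm\|w\|^2_{L^2}.
\]

\noindent\textbf{Step 2:} In the term with two derivatives of $w$, we contract the Lie algebra indices first. In an orthonormal basis of $\mathsf F$, the integrand is
\[
\sum_{i,j,l}\Big(\sum_\gamma\overline{Z^\gamma_{il}}\,D_\gamma w_j\Big)\Big(\sum_\beta Z^\beta_{ij}\,\overline{D_\beta w_l}\Big).
\]
Its modulus is at most $\sum_j|\widehat Z(\overline{\nabla w_j})|^2\le|\nabla w|^2$.

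\medskip\noindent\textbf{Step 3:} The two mixed terms have the form we started from. Indeed, up to complex conjugation, each of them equals
\[
\sum_\beta\int\langle Z'^{\beta}w,D_\beta w\rangle=-\int\langle\dv(Z'w),w\rangle,
\]
where $Z'=(Z^{\rm col})^*\tn Z$ or $Z'=(Z^{\rm col})^*\nabla Z$. These are fields with target $\CC^m$, and $[Z']_{\rho/2}\le6\sqrt{nm}/\rho$ by \eqref{fields}. By the definition of $K$, each mixed term is at most
\[
12\rho^{-2}K\Theta\sqrt{nm}\,\|w\|_{L^2}\le12\rho^{-2}K\Theta^2.
\]
Altogether $\rho^2\|\dv(Zw)\|_{L^2}^2\le C(1+K)\Theta^2$. Taking the supremum ends the proof.
\end{proof}

\subsection{Iterated derivatives}
Let $b,J,m,k$ and $h$ be as in Theorem \ref{thm:poly}. For Hermitian $B'$ near $B$, let $H(B',U)$ be the test $h$ evaluated at the signal $B'+sI_n$, respectively $e^sB'$, where $s$ is chosen so that this signal has the same value of $t$ as $B$. Then $H$ is spectral and $|H|\le1$. The function
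\[
f(B')=\E\big[H(B',U)\chi(B',U)\big]
\]
is smooth and invariant under unitary conjugation. We write $\partial_{ij}$ and $\cT_{ij}$ for $\partial_\psi$ and $\cT_\psi$ when $\psi$ is the matrix unit $E_{ij}$. Set
\[
f[i_0,i_1,\dots,i_l]=\partial_{i_0i_1}\partial_{i_1i_2}\cdots\partial_{i_li_0}f(B),\qquad\text{so that }f[i]=\partial_{ii}f(B).
\]

\begin{proposition}\label{prop:chain}
For $i\in J$ and functions $u_1,\dots,u_k:J\to[-1,1]$,
\[
\Big|\sum_{j_1,\dots,j_k\in J}u_1(j_1)\cdots u_k(j_k)\,f[i,j_1,\dots,j_k]\Big|\le\big(C\sqrt{nm}\big)^{k+1}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} We reduce the claim to an $L^2$ estimate. Let $\cT$ act on $\CC^J$-valued functions by $(\cT w)_l=\sum_{j\in J}\cT_{lj}w_j$. Let $Q_l=\mathrm{diag}(u_l)$, and let $\delta_i$ be the $i$th basis vector of $\CC^J$. By \eqref{IBP}, the sum to be bounded is $\E[HW_i]$, evaluated at $B$, where
\[
W=\cT Q_1\cT\cdots Q_k\cT(S\delta_i)
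\]
and $S=\chi$. This value depends only on the Taylor expansion of order $k+1$ of $\chi(B+\Delta,U)$, for $\Delta$ supported in $J\times J$. We therefore take for $S$ this Taylor polynomial, viewed as a holomorphic polynomial in the entries of $\Delta$.

Let $\mathcal G=\{U:\cL(B,U)>c_0/2\}$. For a small constant $\varepsilon$, the formulas defining $\cL^{-1}$ and $\cK$ extend holomorphically to $\|\Delta\|\le\varepsilon$ when $U\in\mathcal G$. So $W$ is holomorphic in $\Delta$, and is supported in a fixed compact subset of $\mathcal G$. By the mean value property, $W(0,U)$ is the average of $W(\varepsilon V,U)$ over $V\in U(m)$. From now on we put $\Delta=\varepsilon V$ and $\mathcal O=\mathcal G\times U(m)$. It suffices to bound $\|W\|_{L^2}$ on the product group.

\medskip\noindent\textbf{Step 2:} We write $\cT$ as a divergence. For a function that is holomorphic in $\Delta$, the derivative $\partial_{lj}$ is the derivative along the vector field $E_{lj}V^*/\varepsilon$ on $U(m)$. This vector field has divergence $-m\overline{V_{lj}}/\varepsilon$. On holomorphic functions we thus have
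\[
\cT w=\dv(Zw)+\frac m\varepsilon\,\overline V w .
\]
Here $Z^\alpha_{lj}$ is the $\alpha$th coordinate of $\mathcal ZE_{lj}$, and $\mathcal Z:M_m(\CC)\to\g$ is the map $\mathcal Z\psi=(-\cK\psi,\ \psi V^*/\varepsilon)$.

The resolvents of $\tA$ have bounded norm $\|\cdot\|_1$, by \eqref{algebra}. By Neumann series, so do the resolvents of $B+\varepsilon V$, and its inverse in the multiplicative model. The same bounds hold for left and right multiplication by these matrices, so $\|\cL\|_1\le C$. For small $\varepsilon$ we have $\|\cL^{-1}\|_{(0)}\le4/c_0$. Since $\|\cL\|_\rho-\|\cL\|_{(0)}\le\rho\|\cL\|_1$, \eqref{inverse} gives $\|\cL^{-1}\|_{\rho_0}\le C$ for a small constant $\rho_0$. Hence $\|\mathcal Z\|_{\rho_0}\le C$.

The operator $\widehat Z$ is the transpose of $\mathcal Z$. The operator $Z^{\rm col}$ is $\mathrm{Id}\otimes\mathcal Z$ composed with the map $w\mapsto(\sum_jw_jE_{lj})_{l\in J}$, which has norm $\sqrt m$. Therefore $[Z]_{\rho_0}\le C$.

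\medskip\noindent\textbf{Step 3:} We iterate. Applying \eqref{fields} $l$ times, with equal decrements of the radius, gives $[\tn^lZ]_{\rho_0/2}\le C\,l!\,(C_1\sqrt n)^l$ for a constant $C_1\ge1$. By \eqref{comm} and Proposition \ref{prop:div}, applied to each component of $\nabla^{j-l}w$,
\[
\|\nabla^j\dv(Zw)\|_{L^2}\le C\sum_{l=0}^j\binom jl\,l!\,(C_1\sqrt n)^l\Big(\sqrt{nm}\,\|\nabla^{j-l}w\|_{L^2}+\|\nabla^{j-l+1}w\|_{L^2}\Big).
\]
Define
\[
N_d(w)=\sum_{j=0}^d\frac{\|\nabla^jw\|_{L^2}}{j!\,(2C_1\sqrt n)^j}.
\]
We have $N_d(\overline Vw)\le eN_d(w)$ and $N_d(Q_lw)\le N_d(w)$. Summing the previous bound over $j$, we obtain for $d+1\le\sqrt m$
\[
N_d(\cT w)\le C\big(\sqrt{nm}+(d+1)\sqrt n+m\big)N_{d+1}(w)\le C\sqrt{nm}\,N_{d+1}(w).
\]
Thus $\|W\|_{L^2}\le(C\sqrt{nm})^{k+1}N_{k+1}(S)$. Now $S=1$ near every $U$ such that $\cL(B,U)\ge2c_0$. The other values of $U$ have probability at most $e^{-cn}$, and for them we use \eqref{crude}. Since $k\le\sqrt n$, this gives $N_{k+1}(S)\le1+n^{Ck}e^{-cn/2}\le2$ for large $n$.
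\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}
\textbf{Step 1:} Cyclic derivatives with distinct indices are divided differences. By invariance, $\partial_{[E,B']}f(B')=0$ for all $E$ and all $B'$ near $B$. Let $i_0,\dots,i_l$ be distinct, with $l\ge1$. Take $E=E_{i_0i_1}$, and apply $\partial_{i_1i_2}\cdots\partial_{i_li_0}$ to this identity at $B'=B$. We have $[E,B]=(b_{i_1}-b_{i_0})E$. For $l\ge2$, the only other non-zero commutators are $[E,E_{i_1i_2}]=E_{i_0i_2}$ and $[E,E_{i_li_0}]=-E_{i_li_1}$. For $l=1$, we have $[E,E_{i_1i_0}]=E_{i_0i_0}-E_{i_1i_1}$. In both cases,
\[
f[i_0,i_2,\dots,i_l]=f[i_1,i_2,\dots,i_l]+(b_{i_0}-b_{i_1})\,f[i_0,i_1,i_2,\dots,i_l].
\]
For distinct $j_1,\dots,j_k$, iterating gives Newton's formula
\begin{equation}\label{Newton}
f[i]=\sum_{l=1}^kf[j_l,\dots,j_1]\prod_{s<l}(b_i-b_{j_s})+f[i,j_k,\dots,j_1]\prod_{s\le k}(b_i-b_{j_s}).
\end{equation}
It also holds when $i$ equals some $j_l$, since the iteration then stops at step $l$ and all later products vanish.

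\medskip\noindent\textbf{Step 2:} Average \eqref{Newton} over all tuples of distinct elements of $J$. There are at least $(m/2)^k$ of them. The first sum becomes $P(b_i)$, where $P$ has degree less than $k$ and does not depend on $i$.

To bound the remainder, we remove the constraint of distinctness by color coding \cite{AYZ}. Color the elements of $J$ independently and uniformly with $k$ colors. For $\Gamma\subset\{1,\dots,k\}$, let $J_\Gamma$ be the set of elements whose color is in $\Gamma$. For any array $a$, inclusion--exclusion gives
\[
\sum_{\mathbf j\text{ distinct}}a(\mathbf j)=\frac{k^k}{k!}\,\E\sum_\Gamma(-1)^{k-|\Gamma|}\sum_{\mathbf j\in J_\Gamma^k}a(\mathbf j).
\]
Proposition \ref{prop:chain} applies to each inner sum, with $u_l(j)=\mathbf 1_{J_\Gamma}(j)(b_i-b_j)/|I|$. Hence
\[
|f[i]-P(b_i)|\le(2/m)^k(2e)^k|I|^k(C\sqrt{nm})^{k+1}\le Cn\big(C|I|\sqrt{n/m}\big)^k .
\]
Finally, $F$ and $f$ agree on the diagonal matrices $B'$ with $t(B')=t(B)$. Their gradients at $b$ therefore differ by a multiple of $(1)_i$, respectively of $(1/b_i)_i$.\qed

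\section{Study of the minimax risk}\label{sec:risk}

\subsection{Theoretical results}
For a non-decreasing function $\Lambda:\R_+\to[1,\infty)$ and $L>0$, let
\[
\mathcal S(\Lambda,L)=\Big\{p\text{ density}:\ \int|p^\star(\xi)|^2\Lambda(|\xi|)^2\dd\xi\le L\Big\},\qquad
\mathcal R_n=\inf_{\widehat p}\sup_{p\in\mathcal S(\Lambda,L)}\E_p\|\widehat p-p\|_{L^2}^2 .
\]

\begin{thm}\label{thm:MISE}
Consider the additive model and assume \eqref{N}. For large $n$,
\[
\mathcal R_n\ge c\,\Lambda(C\log n)^{-2}.
\]
If $\sup_n\|A_n\|<\infty$, then also $\mathcal R_n\le C\Lambda(c\log n)^{-2}+Cn^{-1/4}$.
\end{thm}

For a Sobolev ball, $\Lambda(\xi)=(1+\xi)^s$ with $s>0$, and $\mathcal R_n$ is of exact order $(\log n)^{-2s}$. The supersmooth classes of \cite{MNPRT} correspond to $\Lambda(\xi)=e^{a\xi^r}$. For $0<r\le1$, the theorem shows that $\log(1/\mathcal R_n)$ is of exact order $(\log n)^r$. For $r>1$ the two bounds do not match.

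\subsection{Proof of Theorem \ref{thm:TV}}
\textbf{Step 1:} We isolate the influence of one eigenvalue. For $0\le\tau\le1$, let $p_\tau=p_*+\tau(p-p_*)$. Choose $q$ so that the image of $\frac32p_*$ by $\eta$ gives mass at most $\kappa/4$ to every arc of length $2\pi/q$. Take $|I|\le\pi/q$, so small that $\frac12\le p_*/p_*(x_0)\le2$ on $I$. Consider an i.i.d.\ sample $b_2,\dots,b_n$ from $p_\tau$. Except with exponentially small probability:
\begin{itemize}
\item every arc of length $\pi/q$ contains at most $\kappa n/3$ of the $\eta(b_j)$;
\item at least $np_*(x_0)|I|/8$ of the $b_j$ lie in $I$.
\end{itemize}
On this event, for any $b_1\in I$, the signal $b$ is in $\mathcal B_n$. It stays in $\mathcal B_n$ when the points lying in $I$ are moved within $I$. The error in Theorem \ref{thm:poly} is then at most $Cn\vartheta^k$, where $\vartheta=C_2\sqrt{|I|}$ and $C_2$ does not depend on $I$.

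Fix a test $h$. By \eqref{Fh} and the symmetry of $F$, up to an exponentially small error,
\begin{equation}\label{swap}
\E_ph-\E_{p_*}h=n\int_0^1\!\!\int_I\E_{p_\tau}\big[F(x,b_2,\dots,b_n)\big]\,(p-p_*)(x)\dd x\dd\tau .
\end{equation}
Condition on the set of indices $j\ge2$ with $b_j\in I$, and on the values of the other $b_j$. Outside an exponentially small event, the bound $Cn\vartheta^k$ holds for all values of the remaining variables. Let $u(x)$ be the conditional expectation of $F(x,b_2,\dots,b_n)$. We will show that $u$ is uniformly within $o(n^{-6/5})$ of a polynomial of degree at most $\log n$ on $I$. By \eqref{swap}, this proves the theorem.

\medskip\noindent\textbf{Step 2:} We transfer the derivative in $x$ to other eigenvalues. Use an affine coordinate in which $I=[0,1]$. The remaining variables are i.i.d., with a density $\pi_\tau\ge1/12$. In the rest of the proof, $C_3$ denotes absolute constants.

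Split $[0,1]$ into $k+1$ equal intervals. On the middle third of each, put a rescaled copy of a fixed smooth bump of mass one. Let $\varrho(y_0,\dots,y_k)$ be the symmetrization of the product of these bumps. It is a probability density. The $(k+1)!$ permuted products have disjoint supports, so $\varrho$ and its gradient are bounded by $C_3^k$.

On the support of $\varrho$, the ordered nodes satisfy $|y_{(j)}-y_{(l)}|\ge|j-l|/(2k+2)$. Since $j!(k-j)!\ge k!\,2^{-k}$, the Lagrange polynomials $L_j(x,y)$ of these nodes, and their gradients in $y$, are bounded by $C_3^k$ for $x\in[0,1]$. In the multiplicative model we multiply $L_j$ by the ratio $y_j/x$, computed in the original coordinate. Interpolation then reproduces $1/x$ and the polynomials of degree less than $k$.

Let $y$ be any $k+1$ of the remaining variables. Theorem \ref{thm:poly} gives
\[
\Big|\partial_xF-\sum_jL_j(x,y)\,\partial_{y_j}F\Big|\le\delta,\qquad\text{where }\delta=Cn(C_3\vartheta)^k .
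\]
Multiply by $\varrho$ and integrate by parts in $y$. Writing $\E_y$ for the expectation in $y$, we get
\begin{equation}\label{transfer}
\partial_x\E_y[F\omega]=\E_y[F\zeta_x]+O(\delta),\qquad
\omega=\frac{\varrho}{\prod_j\pi_\tau(y_j)},\qquad
\zeta_x=-\frac{\sum_j\partial_{y_j}(\varrho L_j)}{\prod_j\pi_\tau(y_j)} .
\end{equation}
Both $\omega$ and $\zeta_x$ are bounded by $C_3^k$, and $\E\omega=1$, $\E\zeta_x=0$. In the additive model, $\zeta_x$ is a polynomial of degree at most $k$ in $x$. In the multiplicative model it has an extra factor $x_0/x$, in the original coordinate. We replace this factor in \eqref{transfer} by its Taylor polynomial of degree $k$ at $x_0$. Since $|F|\le1$, this costs $(C_3|I|/b_-)^k=O(\delta)$ when $I$ is short. So in both models we may take $\zeta_x$ centered, and polynomial of degree at most $2k$ in $x$.

\medskip\noindent\textbf{Step 3:} We use \eqref{transfer} three times, with independent variables. Among the remaining variables, form three disjoint groups, each made of $N\ge cn/k$ disjoint tuples $y$. For $a=1,2,3$, let $\omega^a$ and $\zeta^a_x$ be the averages of $\omega$ and $\zeta_x$ over the tuples of group $a$, and let $\E_a$ be the expectation over this group. Define independent random operators on $C([0,1])$ by
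\[
(\mathcal V_a\phi)(x)=(1-\omega^a)\phi(x)+\int_0^x\zeta^a_s\,\phi(s)\dd s .
\]
They raise the degree of a polynomial by at most $2k+1$, and $\E\|\mathcal V_a\|\le C_3^kN^{-1/2}$. Average \eqref{transfer} over the tuples of group $a$, and integrate from $0$ to $x$. As functions of $x$,
\[
\E_aF=g_a+\E_a\mathcal V_aF+O(\delta),\qquad\text{where }g_a=\E_a[F|_{x=0}\,\omega^a]\text{ does not depend on }x.
\]
Substituting this relation into itself gives
\[
u=\E\big[g_1+\mathcal V_1g_2+\mathcal V_1\mathcal V_2g_3\big]+\E\big[\mathcal V_1\mathcal V_2\mathcal V_3F\big]+O(C_3^k\delta).
\]
The first expectation is a polynomial of degree at most $4k+2$. The other terms are bounded by
\[
C\,C_3^k\big(N^{-3/2}+n\vartheta^k\big).
\]
Take $k=\lfloor c_2\log n\rfloor$, with an absolute constant $c_2\le1/5$ such that $C_3^k\le n^{1/4}$. Then take $I$ so short that $\vartheta\le e^{-3/c_2}$. For large $n$ the degree is at most $\log n$, and the error is $O(n^{-5/4}\log^{3/2}n)=o(n^{-6/5})$.\qed

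\subsection{Proof of the lower bounds}

\begin{lem}\label{lem:psi}
Let $I$ be a bounded interval with non-empty interior. For large $n$ there is a real function $\psi$ on $\R$ such that:\\
(i) $|\psi|\le1$, and $|\psi(x)|\le n^{-2}(1+x^2)^{-1}$ outside $I$;\\
(ii) $\int_\R\psi=0$, and $\int_Ix^j\psi=0$ for $0\le j\le\log n$;\\
(iii) $\psi^\star$ is supported in $[-C\log n,C\log n]$;\\
(iv) $\|\psi\|_{L^2}\ge c$, and every primitive $\Psi$ of $\psi$ satisfies $\int_I|\Psi|\ge c/\log n$.
\end{lem}

\begin{proof}
By an affine change of variable, take $I=[-4,4]$. Let $k=\lceil\log n\rceil$ and $d=2k+4$. Let $\beta$ be the convolution of $\mathbf 1_{[-2,2]}$ with the probability density proportional to $(\sin(3x)/3x)^{4k}$. For large $n$, we have $\beta\ge\frac12$ on $[0,1]$ and $\beta(x)\le n^{-3}x^{-2}$ outside $I$. Let $\phi(x)=(\sin(\pi x)/\pi x)^2$, whose integer translates sum to one. Put
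\[
\psi(x)=\beta(x)\sum_{j=1}^d\epsilon_j\,\phi(dx-j),\qquad\epsilon\in[-1,1]^d .
\]
Then (i) and (iii) hold. Condition (ii) imposes at most $k+2$ homogeneous linear constraints on $\epsilon$. At a vertex of the resulting polytope, at least $k+2$ coordinates satisfy $|\epsilon_j|=1$, and for these $|\psi(j/d)|\ge\frac12$. Bernstein's inequality gives $|\psi'|\le Ck$. Hence $|\psi|\ge\frac14$ on $k+2$ disjoint intervals of length $c/k$, which proves (iv).
\end{proof}

\paragraph{Lower bound in Theorem \ref{thm:W1}.} Let $p_*$ be uniform on $[b_-,b_+]$, and let $I$ be given by Theorem \ref{thm:TV}. Put $p=p_*+\delta\psi\mathbf 1_I$, with a small constant $\delta$. Then $W_1(p,p_*)\ge c/\log n$ by (iv), while $\|\PP_p-\PP_{p_*}\|_{TV}\to0$. By Le Cam's two-point argument, every estimator is at expected distance at least $c/\log n$ from the true density under one of these two laws. Under both, $\mu_B$ is at expected distance $O(n^{-1/2})$ from that density. Finally, a supremum over $b$ dominates an average over $b$.

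\paragraph{Lower bound in Theorem \ref{thm:MISE}.} With $\phi$ as above, let
\[
p_*(x)=\frac1{2\lambda}\Big(\phi\Big(\frac x\lambda\Big)+\phi\Big(\frac x\lambda+\frac12\Big)\Big).
\]
Its Fourier transform is supported in $[-2\pi/\lambda,2\pi/\lambda]$, so $p_*\in\mathcal S(\Lambda,L/4)$ for a large constant $\lambda$. Moreover $p_*(x)\ge c/(1+x^2)$. Take $I$ from Theorem \ref{thm:TV}, and put $p=p_*+\delta\psi$ with $\delta=c/\Lambda(C\log n)$. By (i)--(iii), $p$ is a density in $\mathcal S(\Lambda,L)$ if $c$ is small. It is within $O(n^{-2})$ in $L^1$ of the density $p_*+\delta\psi\mathbf 1_I$, to which Theorem \ref{thm:TV} applies. Hence $\|\PP_p-\PP_{p_*}\|_{TV}\le n^{-1/5}+C/n$, while $\|p-p_*\|_{L^2}\ge c\delta$. The two-point argument concludes.

\begin{remark}
It is asked in \cite{MNPRT} whether the Cauchy parameter $\gamma$ can be taken smaller. For no noise can it be taken arbitrarily small. Indeed, take $\delta$ constant in the last construction, and let $\mathcal C_\gamma$ be the Cauchy distribution of parameter $\gamma$. By (iii) and (iv), $\|(p-p_*)*\mathcal C_\gamma\|^2_{L^2}\ge cn^{-C\gamma}$. For $\gamma<1/C$, no estimator of $p*\mathcal C_\gamma$ has mean integrated squared error $O(1/n)$ at both densities.
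\end{remark}

\subsection{Proof of the upper bounds}
We now assume $\|A_n\|\le M$. We use the following standard quantitative form of asymptotic freeness, proved in the Appendix.

\begin{lem}\label{lem:free}
Let $A_1,B_1,\dots,A_j,B_j$ be deterministic matrices of norm at most one. The expectation of $\tr(UA_1U^*B_1\cdots UA_jU^*B_j)$ differs by at most $C^j/n^2$ from its value when the families $(A_l)$ and $(B_l)$ are free. Its variance is at most $Cj^2/n^2$.
\end{lem}

Both estimators below are minimum distance estimators. To make them measurable, we take the first point of a fixed dense sequence that comes within $1/n$ of the infimum. We refer to \cite{MS} for the $R$- and $S$-transforms.

\paragraph{Upper bound in Theorem \ref{thm:W1}.} Write $\circledast$ for $\boxplus$ or $\boxtimes$, and $m_j$ for the $j$th moment. Let $d(\nu,\nu')=\sum_jr^j|m_j(\nu)-m_j(\nu')|$, with a small constant $r$. By Lemma \ref{lem:free}, $\E\, d(\mu_X,\mu_B\circledast\mu_A)\le C/n$. Let $\widehat\mu$ minimize $d(\mu_X,\mu\circledast\mu_A)$ over probability measures $\mu$ on $[b_-,b_+]$. Then $\delta=d(\widehat\mu\circledast\mu_A,\mu_B\circledast\mu_A)$ has mean at most $C/n$.

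Put $\varphi_\mu(z)=\sum_{j\ge0}m_jz^{j+1}$ in the additive model, and $\varphi_\mu(z)=\sum_{j\ge1}m_jz^j$ in the multiplicative one. For all the measures involved, these functions are bounded on a fixed disc, and $\varphi_\mu'(0)$ is bounded below. For $\mu_A$ in the multiplicative model, this follows from $Mm_1(\mu_A)\ge m_2(\mu_A)\ge\sigma^2$. On such a class, the compositional inverse $\theta_\mu$ of $\varphi_\mu$ exists on a fixed smaller disc. Each of $\theta_\mu$ and $\varphi_\mu$ is a Lipschitz function of the other in supremum norm, after shrinking the disc. The $R$- and $S$-transform identities read
\[
\frac1{\theta_{\mu\boxplus\mu_A}(u)}=\frac1{\theta_\mu(u)}+\frac1{\theta_{\mu_A}(u)}-\frac1u,\qquad
\theta_{\mu\boxtimes\mu_A}(u)=\frac{1+u}u\,\theta_\mu(u)\,\theta_{\mu_A}(u).
\]
Solving for $\theta_\mu$ shows that $|\varphi_{\widehat\mu}-\varphi_{\mu_B}|\le C\delta$ on a fixed disc. Hence $|m_j(\widehat\mu)-m_j(\mu_B)|\le C^j\delta$.

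We conclude as in \cite{KV}. By Jackson's theorem, a $1$-Lipschitz function on $[b_-,b_+]$ vanishing at $b_-$ is within $C/k$ of a polynomial of degree $k$. The coefficients of this polynomial are at most $C^k$. Thus $\E W_1(\widehat\mu,\mu_B)\le C/k+C^k/n$, and we take $k=\lfloor c\log n\rfloor$.

\paragraph{Upper bound in Theorem \ref{thm:MISE}.} Let $d_\gamma(\mu,\mu')=\sup_{\mathrm{Im}\,z\ge\gamma}|G_\mu(z)-G_{\mu'}(z)|$. The $R$-transform $R_{\mu_A}$ and its derivative are bounded on a disc around zero, with radius and bounds depending only on $M$. For $\nu=\mu\boxplus\mu_A$ and $\mathrm{Im}\,z$ large in terms of $M$,
\[
G_\nu(z)=G_\mu\big(z-R_{\mu_A}(G_\nu(z))\big),\qquad G_\mu(z)=G_\nu\big(z+R_{\mu_A}(G_\mu(z))\big).
\]
Since $|G'(z)|\le(\mathrm{Im}\,z)^{-2}$, we can fix $\gamma=\gamma(M)$ such that, for all $\mu$ and $\mu'$,
\begin{equation}\label{stab}
\tfrac12\,d_{2\gamma}(\mu,\mu')\le d_\gamma(\mu\boxplus\mu_A,\mu'\boxplus\mu_A)\le2\,d_{\gamma/2}(\mu,\mu').
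\end{equation}

Condition on $B$, let $\mathrm{Im}\,z=\gamma$, and expand $(z-X)^{-1}$ in powers of $\tA(z-B)^{-1}$. If $\gamma$ is large enough, Lemma \ref{lem:free} gives $|\E G_{\mu_X}(z)-G_{\mu_B\boxplus\mu_A}(z)|\le C/n^2$. By \eqref{conc}, $G_{\mu_X}(z)$ is within $n^{-1/2}$ of its mean except with probability $4e^{-cn}$. Both transforms are Lipschitz in $z$, and are $O(1/n)$ at distance more than $n$ from the spectrum of $B$. A union bound over $Cn^3$ points and the maximum principle give
\[
\E\, d_\gamma(\mu_X,\mu_B\boxplus\mu_A)\le Cn^{-1/2}.
\]
Also $\E\, d_{\gamma/2}(\mu_B,p)\le Cn^{-1/2}$, because this distance is at most a constant times the Kolmogorov distance.

Let $\widehat p$ minimize $d_\gamma(\mu_X,p'\boxplus\mu_A)$ over $p'\in\mathcal S(\Lambda,L)$. By \eqref{stab}, $\E\, d_{2\gamma}(\widehat p,p)\le Cn^{-1/2}$. The function $(\widehat p-p)*\mathcal C_{2\gamma}$ has $L^1$ norm at most $2$ and supremum at most $d_{2\gamma}(\widehat p,p)$. Splitting Plancherel's formula at a frequency $\Xi$, we obtain
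\[
\E\|\widehat p-p\|_{L^2}^2\le Ce^{4\gamma\Xi}n^{-1/2}+CL\,\Lambda(\Xi)^{-2}.
\]
The choice $\Xi=\log n/(16\gamma)$ ends the proof.\qed

\appendix
\section{Proof of Lemma \ref{lem:free}}
Write $\tA_l=UA_lU^*$ and $W=\tA_1B_1\cdots\tA_jB_j$. The map $U\mapsto\tr W$ is $2j/\sqrt n$-Lipschitz, so \eqref{conc} gives the variance bound. The identity $\sum_{a,b}\E(D_{E_{ab}}W)_{ab}=0$ reads
\[
\E\tr W=\sum_{l=1}^j\E\big[\tr(\tA_1B_1\cdots\tA_l)\tr(B_l\tA_{l+1}\cdots B_j)\big]
-\sum_{l=1}^{j-1}\E\big[\tr(\tA_1\cdots\tA_lB_l)\tr(\tA_{l+1}\cdots B_j)\big].
\]
By cyclicity, each trace on the right is deterministic or is a word of the same type with fewer than $j$ blocks. Factorizing the expectations costs $Cj^3/n^2$ in total. The free values satisfy the factorized recursion exactly. To see this, tensor all the matrices with a large identity and apply Voiculescu's asymptotic freeness theorem \cite{MS}. The maximal error $\epsilon_j$ over words with $j$ blocks therefore satisfies
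\[
\epsilon_j\le C\sum_{l<j}\epsilon_l+Cj^3/n^2 ,
\]
and $\epsilon_j\le C^j/n^2$ follows by induction, with a larger $C$.\qed

\end{document}
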